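\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\hat{\mathcal R}}
\newcommand{\Rt}{\tilde{\mathcal R}}
\newcommand{\Rh}{\hat R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sk}{\vskip .4cm}
\newcommand{\noi}{\noindent}
\newcommand{\head}[1]{\sk\noi{\sl #1}:}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vskip 4em
\begin{center}
{\bf R MATRICES AND BICOVARIANT CALCULI\\
FOR ALL QUANTUM DEFORMATIONS OF $IGL(n)$}
\end{center}
\vskip 6em
\begin{abstract}
We show that every formal quantum deformation of the affine group $IGL(n)$ is
defined by an $R$ matrix satisfying the Yang-Baxter and Hecke equations. This
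matrix is unique up to a change of basis, and every matrix of its type gives a
flat deformation. Each of these quantum groups has a bicovariant differential
calculus with the classical number of forms in every degree. The non-triangular
Poisson-Lie structures on $IGL(n)$, and on any parabolic subgroup of a simple
group, are classified by Belavin-Drinfeld triples. For $IGL(n)$ all of them are
quantized explicitly; the known multiparametric groups correspond to the empty
triple. For the $B,C,D$ series, and in particular for the Poincar\'e algebra
with dilatations, every deformation is a twist of the standard one and therefore
has an $R$ matrix.
\end{abstract}
\end{titlepage}

A quantum spacetime is naturally obtained as a homogeneous space of a deformed
inhomogeneous group, and its geometry depends on the deformation chosen. One
would therefore like to know all the possible choices, and which of them admit
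an $R$ matrix and a bicovariant differential calculus \cite{Wor}.

\sk
Castellani \cite{Cas} found both structures for the quantum group $IGL_q(n)$,
a variant of the one defined in \cite{SWW} (see also \cite{Maj}). Aschieri and
Castellani extended them to a multiparametric family by projecting from
$GL_{q,r}(n+1)$ \cite{AC1}, and used a similar projection to define
inhomogeneous quantum groups of the $B,C,D$ series \cite{AC2}. All these examples
are semidirect products. Podle\'s and Woronowicz \cite{PW} allowed inhomogeneous
terms in the commutation relations. Starting from a given cosemisimple
homogeneous part and a maximal set of quadratic relations among the
translations, they found conditions for the algebra to have the correct size,
and studied its $R$ matrices.

\sk
In this Letter we make no ansatz on the relations, and treat all formal
deformations at once. The main observation reverses the argument of
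\cite{Cas}, where the Yang-Baxter equation follows from the Hecke relation of the
homogeneous part: the presence of translations forces both equations.

\sk
We proceed in four steps: 1) we attach an $R$ matrix to any deformation of
$IGL(n)$; 2) we show that each such matrix defines a quantum group and a
bicovariant calculus of classical size; 3) we classify the non-triangular
semiclassical limits; 4) we give an explicit $R$ matrix for each of them. The
$B,C,D$ series and the $D=4$ Poincar\'e algebra are discussed at the end.

\sk
Let $K$ be $\C$ or $\C[[h]]$, and let $W$ be the free $K$-module with basis
$e_0,\dots,e_n$, $n\ge1$. Capital indices start from $0$ and small ones from $1$;
the index $0$ is the $\bullet$ of \cite{Cas}. Let $\pi$ be the covector dual to
$e_0$ and $V=\ker\pi$. The group $IGL(n)$ consists of the invertible matrices
with $\pi T=\pi$:
\begin{equation}
T=\begin{pmatrix}1&0\\ x^a& t^a_{\ b}\end{pmatrix}. \label{T}
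\end{equation}
We write $\pi_i:W^{\ot k}\to W^{\ot(k-1)}$ for the contraction of the $i$-th
factor with $\pi$, and put $\lambda=q-q^{-1}$ for $q$ invertible in $K$. An
operator $\R$ on $W\ot W$ will be called an {\sl inhomogeneous Hecke matrix} if
it satisfies

\sk
{\bf i)} the Yang-Baxter equation, with $\R_i$ acting on the factors $i,i+1$:
\begin{equation}
\R_1\R_2\R_1=\R_2\R_1\R_2 ; \label{YB}
\end{equation}

{\bf ii)} the Hecke relation:
\begin{equation}
\R^2=\lambda\R+1 ; \label{He}
\end{equation}

{\bf iii)} the condition
\begin{equation}
\pi_2\R=q\,\pi_1 . \label{p2}
\end{equation}
From (\ref{He}) and (\ref{p2}) we also have
\begin{equation}
\pi_1\R=q^{-1}\pi_2+\lambda\pi_1 . \label{p1}
\end{equation}
Thus $\R$ maps $V\ot W$ to $W\ot V$, and restricts to a Hecke matrix $\Rh$ on
$V\ot V$. Two kinds of such matrices are considered. We call $\R$ {\sl formal} if
$K=\C[[h]]$ and $\R$ is the flip modulo $h$. We call it {\sl numerical} if $K=\C$
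and $\R$ is joined to the flip by a continuous path of inhomogeneous Hecke
matrices, along which $q$ avoids the roots of unity other than $1$.

\sk
Let $\B$ be the bialgebra generated by the entries of (\ref{T}), with
$\Delta(T^A_{\ B})=T^A_{\ C}\ot T^C_{\ B}$ and relations
\begin{equation}
\R\,T_1T_2=T_1T_2\,\R . \label{RTT}
\end{equation}
By (\ref{p2}) and (\ref{p1}), the rows of (\ref{RTT}) with an index $0$ hold
identically. Setting $Z^{ab}_c=\R^{ab}_{\ \ c0}$ and $Y^{ab}=\R^{ab}_{\ \ 00}$,
and using (\ref{He}), the other rows become
\begin{eqnarray}
&&\Rh\,t_1t_2=t_1t_2\,\Rh , \label{tt}\\
&&x^at^b_{\ c}=q\,\Rh^{ab}_{\ \ ef}\,t^e_{\ c}x^f
 +q\,(Z^{ab}_e t^e_{\ c}-t^a_{\ e}t^b_{\ f}Z^{ef}_c), \label{xt}\\
&&(\Rh-q)^{ab}_{\ \ ef}\,(x^ex^f-qZ^{ef}_cx^c)
 =t^a_{\ e}t^b_{\ f}Y^{ef}-Y^{ab}. \label{xx}
\end{eqnarray}
For $Z=Y=0$ and the standard $\Rh$ these are the relations of \cite{Cas}; the
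additional terms are of the type considered in \cite{PW}. Let $\A(\R)$ be
obtained from $\B$ by inverting the $q$-determinant $D$ of $t$, recalled below,
and completing $h$-adically in the formal case.

\sk
By a {\sl formal deformation} of $IGL(n)$ we mean any Hopf algebra structure on
$\mathcal O[[h]]$, over $\C[[h]]$ and with completed tensor products, that reduces
modulo $h$ to the Hopf algebra $\mathcal O$ of regular functions on $IGL(n)$. Two
deformations are equivalent if they are related by an isomorphism that is the
identity modulo $h$.

\head{Theorem 1} {\it Every formal deformation of $IGL(n)$ is equivalent to
$\A(\R)$ for a formal inhomogeneous Hecke matrix $\R$. This matrix is unique up to
conjugation by $g\ot g$, where $\pi g=\pi$ and $g\equiv1$ modulo $h$. Conversely,
$\A(\R)$ is a formal deformation for every such $\R$.}

\sk
The matrix $\R$ will be recovered from the intertwiners, in the spirit of
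\cite{KW}. Given a corepresentation matrix $T$ of the form (\ref{T}) over some
bialgebra, an intertwiner is a linear map $\Phi:W^{\ot k}\to W^{\ot l}$ with
$\Phi\,T_1\cdots T_k=T_1\cdots T_l\,\Phi$. The $\pi_i$ are intertwiners.

\head{Lemma 1} {\it Suppose that

(a) every intertwiner $W\ot W\to W$ is a combination of $\pi_1$ and $\pi_2$;

(b) for $k=2,3$, an intertwiner $\Phi$ of $W^{\ot k}$ vanishes if $\pi_i\Phi=0$
for some $i$;

(c) $W\ot W$ has an intertwiner $X$ which is not a scalar (for $K=\C$), or is the
flip modulo $h$ (for $K=\C[[h]]$).

\noi Then (\ref{RTT}) holds for an inhomogeneous Hecke matrix, unique up to a
common sign of $\R$ and $q$.}

\head{Proof} By (a), after subtracting a scalar from $X$ we can write
\[
\pi_2X=\mu\,\pi_1,\qquad \pi_1X=\nu\,\pi_2+\nu'\pi_1 .
\]
Applying $\pi$ to both equations gives $\mu=\nu+\nu'$. The coefficients $\mu,\nu$
are invertible. Over $\C[[h]]$ they equal $1$ modulo $h$. Over $\C$, $\mu=0$ would
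give $\pi_2X=0$ and $\nu=0$ would give $\pi_1(X-\mu)=0$, contradicting (b) and
(c). Then $\R=(\mu\nu)^{-1/2}X$ satisfies (\ref{p2}) and (\ref{p1}) with
$q=\mu(\mu\nu)^{-1/2}$. Since $\pi_3\R_1=\R\pi_3$ and $\pi_1\R_2=\R\pi_1$, we find
\begin{eqnarray*}
&&\pi_2\R^2=q\,\pi_1\R=\pi_2+\lambda q\,\pi_1=\pi_2(1+\lambda\R),\\
&&\pi_3\R_1\R_2\R_1=q^2\,\R\pi_1=\pi_3\R_2\R_1\R_2 .
\end{eqnarray*}
By (b), equations (\ref{He}) and (\ref{YB}) hold. If $(\R',q')$ is another
solution, $\pi_2$ annihilates $\R/q-\R'/q'$, which therefore vanishes. Then
(\ref{p1}) gives $q^2=q'^2$. \qed

\sk
To verify the hypotheses we need a fact about cohomology. Let $P$ be a parabolic
subgroup of a connected semisimple group $G$, with Levi decomposition
$\p=\lv\oplus\n$. By Kostant's theorem \cite{Kos}, for an irreducible $G$-module
$M$ of highest weight $\mu$, the $\lv$-module $H^j(\n,M)$ is a sum of irreducible
modules with highest weights $w(\mu+\rho)-\rho$, where $w$ has length $j$. The
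weight $0$ occurs only for $\mu=0$, $w=1$. Since $\lv$ is reductive, the
Hochschild-Serre sequence gives, for every finite dimensional $G$-module,
\begin{equation}
H^0(P,M)=M^G,\qquad H^{j>0}(P,M)=0,\qquad H^j(\p,M)=H^j(\lv)\ot M^G .
\label{coh}
\end{equation}

The group $P=IGL(n)$ maps isomorphically onto the stabilizer of $V$ in
$G=PGL(n+1)$. Hence (\ref{coh}) applies to $M=\End(W^{\ot k})$. Moreover
\begin{equation}
H^1(P,W^*)=0 . \label{H1}
\end{equation}
Indeed, in an extension of the trivial module by $W^*$ the dilatations have only
the weights $0$ and $-1$. Translations raise the weight by one, so they fix any
$GL(n)$-invariant vector, and the extension splits.

Conditions (a) and (b) hold for the classical group. For (a), note that $P$ is
transitive on pairs of distinct points $u,u'$ of the hyperplane $\pi=1$, and that
the tensors $u\ot u'$ span $W\ot W$. An intertwiner is thus determined by its value
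on one of them. This value is fixed by the stabilizer of $u$ and $u'$, so it is a
combination of $u$ and $u'$. For (b), an intertwiner of $W^{\ot k}$ commutes with
all of $GL(n+1)$ by (\ref{coh}). If it is annihilated by $\pi$ in the $i$-th
factor, it is annihilated there by every covector, and vanishes.

\sk
Now let $\A$ be a formal deformation. We use the usual order by order lifting.
If a matrix over $\A$ is a corepresentation modulo $h^N$, reducing to the
$P$-module $M$, its error at order $h^N$ is a 2-cocycle by coassociativity. The
error can be removed when its class in $H^2(P,\End M)$ vanishes. In the same way,
the obstruction to lifting an intertwiner $M\to M'$ by one order lies in
$H^1(P,\Hom(M,M'))$.

By (\ref{coh}), $W$ lifts to a corepresentation $T$ of $\A$, and any two lifts are
conjugate by some $g\equiv1$. By (\ref{H1}), $\pi$ lifts to an invariant covector,
so after a change of basis $T$ has the form (\ref{T}). By (\ref{coh}) again the
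flip lifts, which is condition (c). Conditions (a) and (b) pass from $P$ to $\A$,
because an intertwiner divisible by $h$ remains one after division by $h$. For
(b), divide $\Phi$ by the largest possible power of $h$ and reduce. For (a),
subtract a combination of $\pi_1,\pi_2$, divide by $h$ and repeat. The same
argument shows that the invariant covector is unique up to a scalar, so $g$ can be
normalized by $\pi g=\pi$.

Lemma 1 now gives a formal $\R$ satisfying (\ref{RTT}), determined by $\A$ up to
the conjugation in Theorem 1. That the relations (\ref{RTT}) are complete will
follow from Theorem 2.

\head{Note 1} Lemma 1 is not tied to power series. Over $\C$ it gives an $R$ matrix
for any bialgebra whose intertwiners satisfy the conditions (a)--(c) of the
classical group, without assuming that the homogeneous part has one.

\sk
We come to the differential calculus. Let $\Omega$ be the algebra generated by the
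entries of $T$ and $dT$, with $dT^0_{\ B}=0$, subject to (\ref{RTT}) and
\begin{eqnarray}
T_1\,dT_2&=&\R\;dT_1\,T_2\;\R , \label{TdT}\\
dT_1\,dT_2&=&-\R\;dT_1\,dT_2\;\R . \label{dTdT}
\end{eqnarray}
For the homogeneous groups, relations of this form are due to Maltsiniotis, Manin
and Sudbery \cite{MMS}. Put $m=n(n+1)$.

\head{Theorem 2} {\it Let $\R$ be a formal or numerical inhomogeneous Hecke matrix.

(a) The elements of degree at most $k$ in $\B$ form a free $K$-module of the
classical rank $\binom{m+k}{k}$, and $\A(\R)$ is a Hopf algebra.

(b) Inverting $D$ in $\Omega$ (and completing in the formal case) gives a
bicovariant differential calculus on $\A(\R)$. Its $p$-forms are a free left and
right module of the classical rank $\binom mp$, for every $p$.}

\sk
We count with the Hecke algebras $H_k$, as is done for homogeneous algebras in
\cite{Gur}. In both cases $H_k$ is a product of matrix algebras over $K$. So the
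tensor powers on which it acts are projective modules, and the spaces
$\Hom_{H_k}$ between them are free. Their ranks are the same as at the flip, by
reduction modulo $h$ or by continuity along the path.

\head{Lemma 2} {\it Let $\hat{\mathcal S}$ be an inhomogeneous Hecke matrix with the
same $q$, on a free module $U$ of finite rank with covector $\eta$. Let $M$ be the
algebra generated by the entries of a matrix $Q:U\to W$, with relations
\[
\pi Q=\eta,\qquad \R\,Q_1Q_2=Q_1Q_2\,\hat{\mathcal S},
\]
and let $M_k$ be the span of the monomials of degree at most $k$. Then
$M_k/M_{k-1}$ is the dual of $\Hom_{H_k}(U^{\ot k},V^{\ot k})$.}

\head{Proof} Let $E$ be any $K$-module. A linear map $\phi:M\to E$ is the same as a
sequence of maps $\phi_k=\phi(Q_1\cdots Q_k):U^{\ot k}\to W^{\ot k}\ot E$, $k\ge0$,
such that
\begin{equation}
\phi_k\ \mbox{is $H_k$-linear},\qquad
\pi_j\phi_k=\phi_{k-1}\eta_j\quad(1\le j\le k). \label{adm}
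\end{equation}
We claim that any finite sequence $\phi_0,\dots,\phi_{k-1}$ satisfying (\ref{adm})
can be prolonged.

The second condition in (\ref{adm}) only says that the sequence is a linear map on
the free algebra generated by the rows $1,\dots,n$ of $Q$. Extending it by zero on
monomials of degree $k$, we get a map $\psi$ with $\pi_j\psi=\phi_{k-1}\eta_j$ for
all $j$. Then
\[
\pi_j\,(\R_i\psi-\psi\hat{\mathcal S}_i)=0\qquad\mbox{for all } i,j .
\]
For $j=i,i+1$ this holds because $\R$ and $\hat{\mathcal S}$ both satisfy (\ref{p2})
and (\ref{p1}). For the other $j$ it holds because $\phi_{k-1}$ is $H_{k-1}$-linear.
The common kernel of the $\pi_j$ is $V^{\ot k}\ot E$, so $\psi$ induces an
$H_k$-linear map $U^{\ot k}\to(W^{\ot k}/V^{\ot k})\ot E$. By projectivity this has
an $H_k$-linear lift $\phi_k$. Since $\pi_j\phi_k=\pi_j\psi$, the claim follows.

Hence $\Hom(M_k,E)$ is exactly the set of sequences $\phi_0,\dots,\phi_k$ satisfying
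(\ref{adm}). Those vanishing on $M_{k-1}$ form the module
$\Hom_{H_k}(U^{\ot k},V^{\ot k})\ot E$. This holds naturally in $E$, which proves
the lemma. \qed

\head{Proof of Theorem 2} Take $U=W\oplus W'$, where $W'$ is a copy of $W$, with
$\eta=(\pi,0)$ and $Q=(T,dT)$. Define $\Rt$ on $U\ot U$ as follows:
\[
\begin{array}{ll}
\R\ \mbox{ on } W\ot W, & \R^{-1}:\ W'\ot W\to W\ot W',\\[2pt]
-\R^{-1}\ \mbox{ on } W'\ot W',\qquad &
(\R,\lambda):\ W\ot W'\to (W'\ot W)\oplus(W\ot W').
\end{array}
\]
By (\ref{He}), the equation $\R Q_1Q_2=Q_1Q_2\Rt$ is equivalent to (\ref{RTT}),
(\ref{TdT}) and (\ref{dTdT}). The identity $\eta_2\Rt=q\eta_1$ follows from
(\ref{p2}) on $W\ot W$ and $W\ot W'$; on the other two summands both sides vanish.

The matrix $\Rt$ is a glueing in the sense of Majid and Markl \cite{MM}, and it
satisfies (\ref{YB}) and (\ref{He}). To see this, consider the $H_k$-module induced
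from the $H_p\ot H_{k-p}$-module $W'^{\ot p}\ot W^{\ot(k-p)}$. It is a sum of copies
of this space, one for each shuffle. Identify the copy of a shuffle $w$ with the
corresponding summand of $U^{\ot k}$, through the product of the $\R_i^{-1}$ along a
reduced word of $w$. The $i$-th generator of $H_k$ then acts as $\Rt_i$: for mixed
neighbours by the multiplication rule of $H_k$, and for neighbours of equal type
by the braid relation of $\R$.

Lemma 2 therefore applies to $\Omega$, and respects the number $p$ of
differentials. The part with $p=0$ is $\B$. At the flip, $\Omega$ is the algebra of
polynomial forms in $m$ variables. So the monomials with $p$ differentials and at
most $k$ factors $T$ span a free module $\Omega^p_k$ of rank
$\binom{m+k}{k}\binom mp$. Relation (\ref{TdT}) moves every $T$ to the left, hence
the product map $\Omega^0_k\ot\Omega^p_0\to\Omega^p_k$ is onto. The ranks agree, so
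it is bijective. Thus $\Omega^p$ is a free left $\B$-module of rank $\binom mp$. The
same argument works on the right.

The graded derivation $d$ with $T\mapsto dT\mapsto0$ respects the relations.
Applied to (\ref{TdT}) it gives (\ref{dTdT}). Applied to (\ref{RTT}) it gives
$[\R,\,X+\R X\R]=0$ with $X=dT_1T_2$, which holds for any $X$ by (\ref{He}). The
left and right coactions
\[
dT^A_{\ B}\mapsto T^A_{\ C}\ot dT^C_{\ B},\qquad
dT^A_{\ B}\mapsto dT^A_{\ C}\ot T^C_{\ B}
\]
respect the relations because $\R$ commutes with $T_1T_2$, and they commute
with $d$.

\sk
It remains to invert the determinant. The $q$-antisymmetrizer vanishes on
$V^{\ot(n+1)}$ and has rank one on $V^{\ot n}$. Write the latter as $v\bar v$, with
$v$ a vector and $\bar v$ a covector. The determinant is the group-like element
defined by \cite{Gur}
\begin{equation}
t_1\cdots t_n\,v=v\,D,\qquad \bar v\,t_1\cdots t_n=D\,\bar v . \label{det}
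\end{equation}
The operator $\Sigma=\R_1\cdots\R_n$ maps $V^{\ot n}\ot W$ to $W\ot V^{\ot n}$, and
$\Sigma\R_i=\R_{i+1}\Sigma$ for $i<n$. Hence $\Sigma(v\ot w)=Nw\ot v$ for an
invertible operator $N$ on $W$. The braid relation shows that $N\ot N$ commutes with
$\R$, and (\ref{p1}) gives $\pi N=q^{-n}\pi$.

Put $\Sigma'=\R_n\cdots\R_1$. The Jucys-Murphy element $\Sigma'\Sigma$ acts on
$v\ot V$ as $q^2$, since the only Young diagram occurring there is a column of $n$
boxes with one box added to the first row. Iterating (\ref{RTT}) and (\ref{TdT}),
\[
\Sigma\,T_1\cdots T_{n+1}=T_1\cdots T_{n+1}\Sigma,\qquad
T_1\cdots T_n\,dT_{n+1}=\Sigma'\,dT_1\,T_2\cdots T_{n+1}\,\Sigma .
\]
Apply both equations to $v\ot w$, recalling that $dT$ takes values in $V$. We obtain
\[
D\,T=(N^{-1}TN)\,D,\qquad D\,dT=q^2(N^{-1}dT\,N)\,D .
\]
By the properties of $N$, the substitution $T\mapsto N^{-1}TN$,
$dT\mapsto q^2N^{-1}dT\,N$ is an automorphism of $\Omega$ fixing $D$. So the powers
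of $D$ form a two-sided denominator set. The localized $\Omega^p$ is free of rank
$\binom mp$ over $\B[D^{-1}]$. The derivation $d$ extends to the localization, and
so do the coproduct and the coactions, because $D$ is group-like.

Finally, $t$ is invertible. In the formal case this follows from its invertibility
modulo $h$. In the numerical case, let $V_0\subset V$ be the smallest subspace with
$v\in V_0\ot V^{\ot(n-1)}$. The vanishing of the antisymmetrizer on $V^{\ot(n+1)}$
reads
\[
\sum_{j=0}^n(-q)^{-j}\,\Rh_{n-j+1}\cdots\Rh_n\,(v\ot w)=0,\qquad w\in V .
\]
All terms with $j<n$ have their first factor in $V_0$, and the last is proportional
to $Nw\ot v$. So $V_0=V$, and the first equation (\ref{det}) provides a right inverse
of $t$. The transposed argument for the last factor of $\bar v$ provides a left
inverse. Then $T$ is invertible, and $\kappa(T)=T^{-1}$ extends to an
antihomomorphism because $(T_1T_2)^{-1}$ commutes with $\R$. With
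$\kappa(D^{-1})=D$ it is the antipode. \qed

\sk
We can now finish the proof of Theorem 1. For formal $\R$ the algebra $\B$ is free
over $K$. Its localization is flat and reduces to $\mathcal O$, so $\A(\R)$ is a
formal deformation. By the uniqueness in Lemma 1, the matrix attached to it is $\R$.
For an arbitrary deformation $\A$ with matrix $\R$, relation (\ref{RTT}) gives a Hopf
algebra map $\A(\R)\to\A$. It is the identity modulo $h$, hence an equivalence. \qed

\head{Note 2} the left-invariant one-forms are the $m$ entries $\omega^a_{\ B}$ of
$\omega=T^{-1}dT$. From (\ref{TdT}) their commutations and Cartan-Maurer equations
are
\[
\omega_1T_2=T_2\,\R^{-1}\omega_2\,\R^{-1},\qquad d\omega=-\omega\,\omega .
\]

\head{Note 3} nothing is lost by inverting $D$ in the numerical case. Let
$\mathcal E$ be the bialgebra defined by (\ref{tt}). By (\ref{xt}) and (\ref{xx}),
$\B$ is spanned over $\mathcal E$ by a monomial basis of the quantum plane
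$(\Rh-q)x_1x_2=0$. The plane and $\mathcal E$ have classical Poincar\'e series by the
same Hecke algebra count, so Theorem 2(a) shows that $\B$ is a free left
$\mathcal E$-module. Now $\mathcal E$ is cosemisimple, and by the Pieri rule
tensoring with $D$ sends distinct simple comodules to distinct simple comodules.
Multiplication by $D$ is therefore injective on $\mathcal E$ and on $\B$, and
$\B\subset\A(\R)$.

\sk
Which matrices $\R$ exist? We first answer this at the semiclassical level, where
all series can be treated together. Let $\g$ be a simple Lie algebra with adjoint
group $G$ and Casimir tensor $C$, and let $C_0$ be the Cartan part of $C$. For a
proper subset $S$ of the simple roots, let $\p=\p_S$ be the parabolic subalgebra
generated by the negative Borel subalgebra $\mathfrak b_-$ and the root vectors
$E_\alpha$, $\alpha\in S$. Let $P$ be its group and $\n$ its nilradical.

We recall the theorem of Belavin and Drinfeld \cite{BD}. A triple
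$(\Gamma_1,\Gamma_2,\tau)$ is an isometric bijection $\tau:\Gamma_1\to\Gamma_2$
between sets of simple roots, such that every root leaves $\Gamma_1$ under some
power of $\tau$. Extend $\tau$ to the corresponding subalgebras, choose the root
vectors compatibly with it, and write $\alpha\prec\beta$ for positive roots with
$\beta=\tau^k\alpha$, $k\ge1$. Put
\[
r_{st}=\tfrac12C_0+\sum_{\alpha>0}E_{-\alpha}\ot E_\alpha,\qquad
a=\sum_{\alpha\prec\beta}(E_{-\alpha}\ot E_\beta-E_\beta\ot E_{-\alpha}).
\]
The solutions of the classical Yang-Baxter equation
\[
[[r,r]]\equiv[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\]
with $r+r_{21}=cC$, $c\ne0$, are exactly the $G$-conjugates of
\begin{equation}
r=c\,(r_{st}+a+s), \label{BDr}
\end{equation}
where $s$ is a skew tensor in the Cartan subalgebra with
\begin{equation}
((\alpha-\tau\alpha)\ot1)\,s=\tfrac12((\alpha+\tau\alpha)\ot1)\,C_0,
\qquad\alpha\in\Gamma_1 . \label{BDs}
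\end{equation}
The solutions of (\ref{BDs}) form an affine space of dimension
$\binom{\mathrm{rk}\,\g-|\Gamma_1|}{2}$.

\head{Theorem 3} {\it (a) Every Lie bialgebra structure on $\p$, over $\C$ or
$\C[[h]]$, has the form $\delta(y)=[y\ot1+1\ot y,\,r]$ for a unique $r$ with
\[
r\in\p\ot\g,\qquad r+r_{21}=cC\quad(c\in K),\qquad [[r,r]]=0 .
\]
Every such $r$ defines one. For $c=0$ it is triangular.

(b) Over $\C$, the structures with $c\ne0$ are exactly the $P$-conjugates of those
given by (\ref{BDr}) with $\Gamma_2\subset S$. Two of them are $P$-conjugate if and
only if their $r$ matrices are $G$-conjugate. In particular $c$ and $\Gamma_2$ are
invariants.}

\sk
Twists of the standard structure on parabolic subalgebras were classified, in the
setting of loop algebras, by Abedin and Maximov \cite{AM}, and part (b) is the
analogue of their result. Part (a) shows that there are no other structures.

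\head{Proof} (a) The linear statements below extend to $\C[[h]]$ coefficient by
coefficient. Since $\Lambda^2\g$ has no invariants, (\ref{coh}) gives
$H^0(\p,\Lambda^2\g)=H^1(\p,\Lambda^2\g)=0$. So a cocycle $\delta:\p\to\Lambda^2\p$
is the coboundary of a unique $r'\in\Lambda^2\g$.

A skew tensor in $\p\ot\g$ lies in $\Lambda^2\p$. Thus the coboundary of $r'$ takes
values in $\Lambda^2\p$ exactly when the image of $r'$ in
$(\g/\p)\ot\g\cong\Hom(\n,\g)$ is $\p$-invariant. We claim that every $\p$-map
$f:\n\to\g$ is a multiple of the inclusion, which is the image of $C$. Indeed, $f$
multiplies each root vector by a scalar. After subtracting a multiple of the
inclusion it kills the lowest root vector. Its image is then a
$\mathfrak b_-$-submodule of $\g$ not containing that vector, and so is zero. Hence
$r=r'+\frac c2C$ lies in $\p\ot\g$ for a unique $c$.

The co-Jacobi identity on $\p$ is equivalent to the $\p$-invariance of $[[r,r]]$.
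By (\ref{coh}) this is the same as $\g$-invariance. But $r\in\p\ot\g$ implies
$[[r,r]]\in\p\ot\g\ot\g$. The first factors of an invariant tensor span an ideal of
$\g$, and here this ideal lies in $\p$. Therefore $[[r,r]]=0$. The converse is
immediate, and for $c=0$ we have $r\in\Lambda^2\p$.

(b) The first factors of (\ref{BDr}) span the sum of all negative root spaces, the
positive root spaces generated by $\Gamma_2$, and a subspace of the Cartan
subalgebra. This follows by pairing the second factor with root vectors, since the
resulting system is unitriangular for the order $\prec$. A parabolic subalgebra
containing all negative root spaces contains $\mathfrak b_-$. So $\p_{\Gamma_2}$ is
the smallest parabolic subalgebra containing the first factors. In particular
(\ref{BDr}) lies in $\p_S\ot\g$ exactly when $\Gamma_2\subset S$, and $\Gamma_2$ is
an invariant.

Let now $r\in\p_S\ot\g$, and let $g\in G$ bring $r$ to the form (\ref{BDr}). Then
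$g\,\p_S$ contains $\mathfrak b_-$. Conjugate parabolic subalgebras containing the
same Borel subalgebra coincide, so $g\,\p_S=\p_S$ and $g\in P$. This proves the
remaining statements. \qed

\sk
For $IGL(n)$ we have $\g=sl(n+1)$, with simple root vectors
$E_{\alpha_i}=E_{i-1,i}$ and $S=\{\alpha_2,\dots,\alpha_n\}$. The non-triangular
Poisson-Lie structures are thus given by the triples with $\alpha_1\notin\Gamma_2$.
There are $1,2,6$ such triples for $n=1,2,3$.

To quantize them we use the matrix of Gerstenhaber, Giaquinto and Schack \cite{GGS}.
With $C$ equal to the flip, and $s=\sum s_{AB}E_{AA}\ot E_{BB}$ any skew solution of
(\ref{BDs}) in $gl(n+1)$, it is
\begin{eqnarray}
&&\mathcal R=q^s\,(R_{st}+\lambda\tilde a)\,q^s , \label{GGS}\\
&&R_{st}=q\sum_AE_{AA}\ot E_{AA}+\sum_{A\ne B}E_{AA}\ot E_{BB}
+\lambda\sum_{A>B}E_{AB}\ot E_{BA}. \nonumber
\end{eqnarray}
Here $q=e^u$, and $\tilde a$ is obtained by multiplying each entry $a_I$ of $a$ by
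$q^{a_I\epsilon_I}$, where $\epsilon=ar_{st}+r_{st}a+a^2$. Schedler \cite{Sch} proved,
using \cite{ESS}, that $\R=\mbox{flip}\circ\mathcal R$ satisfies (\ref{YB}) and
(\ref{He}). Moreover $\mathcal R=1+2u\,(r_{st}+a+s)+O(u^2)$.

\head{Theorem 4} {\it If $\alpha_1\notin\Gamma_2$, every solution of (\ref{BDs}) in
$sl(n+1)$ has a unique lift to a solution in $gl(n+1)$ with $s_{0b}=\frac12$ for all
$b\ge1$. For this lift (\ref{GGS}) gives an inhomogeneous Hecke matrix. It is formal
for $u\in h\C[[h]]$, and numerical when $q$ is not a root of unity. Every
non-triangular Poisson-Lie structure on $IGL(n)$ is, up to conjugation, the
semiclassical limit of one of the resulting quantum groups.}

\head{Proof} The lifts are $s_{AB}+y_B-y_A$, and the conditions $s_{0b}=\frac12$ fix
$y$ up to a constant. This change adds a scalar matrix to the left side of
(\ref{BDs}). With $s_{b0}=-\frac12$, the $00$ entries of the two sides are
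$\frac12(\alpha-\tau\alpha)(E_{00})$ and $\frac12(\alpha+\tau\alpha)(E_{00})$. They
agree because $\tau\alpha\ne\alpha_1$. So the scalar is zero and (\ref{BDs}) still
holds.

The first factors of $\tilde a$ are negative root vectors, or positive ones generated
by $\Gamma_2$. None has an entry in row $0$, so $\pi_1\tilde a=0$. Also
$\pi_1R_{st}=q^{E_{00}}\pi_1$ and $\pi_1q^s=q^{(1-E_{00})/2}\pi_1$. Therefore
$\pi_1\mathcal R=q\pi_1$, which is (\ref{p2}). In the numerical case, $u$ can be
joined to $0$ by a path avoiding the other points of the countable set
$2\pi i\mathbb Q$. Finally, the first order of (\ref{RTT}) is the Sklyanin bracket of
$r_{st}+a+s$, up to a factor fixed by the choice of $u$. The last statement then
follows from Theorem 3. \qed

\head{Note 4} the empty triple with $s_{ab}=0$ for $a,b\ge1$ gives the matrix of
\cite{Cas}. Arbitrary $s_{ab}$ give the multiparametric family of \cite{AC1}, with the
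dilatation set to the identity. By Theorem 3(b), the semiclassical limits for the
other triples are not conjugate to these.

\head{Note 5} an example with $Z\ne0$ exists in closed form for every $n\ge2$.
Identify $W$ with the polynomials of degree at most $n$, with $e_A=z^A$ and
$\pi(f)=f(0)$. The Demazure-Lusztig operator \cite{Lus}
\[
(\R f)(y,z)=q\,f(z,y)+\lambda\,z\,\frac{f(y,z)-f(z,y)}{z-y}
\]
satisfies (\ref{YB}) and (\ref{He}), and setting $z=0$ gives (\ref{p2}). It is a
Cremmer-Gervais matrix, with $\tau\alpha_i=\alpha_{i+1}$; see \cite{Hod} for the
associated homogeneous quantum groups and for realizations on polynomials. Its
eigenvectors for the eigenvalue $q$ are the symmetric polynomials, so the
translations $x^a$ commute with each other. For $n=2$, equation (\ref{xt}) contains
\[
x^1t^1_{\ 1}=q^2\,t^1_{\ 1}x^1-q\lambda\,t^2_{\ 1} .
\]
Setting $x=0$ would force $t^2_{\ 1}=0$. The projection onto the homogeneous part
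used in the semidirect product constructions is thus absent, but Theorem 2 still
provides the full calculus.

\sk
We finally consider the $B,C,D$ series, a question raised at the end of \cite{Cas}.
The Lie algebras of the inhomogeneous groups with dilatation of \cite{AC2} are
parabolic subalgebras of $so(N+2)$ and $sp(N+2)$. We state the result for any
$\p\subset\g$ as above, in the dual language of enveloping algebras. For
$c\in h\C[[h]]$, let $U_c(\p)\subset U_c(\g)$ be the Etingof-Kazhdan quantizations of
the standard structure $c\,r_{st}$. The Hopf algebra $U_c(\g)$ is quasitriangular
\cite{EK}.

\head{Theorem 5} {\it Every quantized enveloping algebra $U$ deforming $U(\p)$ is a
Drinfeld twist $U_c(\p)^F$ of a standard one. It is therefore a Hopf subalgebra of the
quasitriangular deformation $U_c(\g)^F$ of $U(\g)$, and has an $R$ matrix in every
finite dimensional representation of $\g$.}

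\head{Proof} The quantization functor is an equivalence between Lie bialgebras over
$\C[[h]]$ with $\delta\equiv0$ modulo $h$ and quantized enveloping algebras
(\cite{EK}, Theorem 2.1). So $U$ quantizes a Lie bialgebra $\mathfrak a$ with
$\mathfrak a/h\mathfrak a=\p$. Since $H^2(\p,\p)=0$ \cite{Tol}, we have
$\mathfrak a\cong\p[[h]]$ as a Lie algebra. Theorem 3(a) gives its $r$ matrix, which
vanishes modulo $h$.

The difference $r-c\,r_{st}$ is skew and lies in $(\p\ot\g)[[h]]$, hence in
$(\Lambda^2\p)[[h]]$. As $r$ and $c\,r_{st}$ both solve the classical Yang-Baxter
equation, it is a classical twist of the standard structure on $\p[[h]]$. By the
theorem of Enriquez and Halbout \cite{EH}, the quantization of a twisted Lie bialgebra
is isomorphic to a Drinfeld twist of the quantization of the original one. This gives
$F\in U_c(\p)\,\hat\ot\,U_c(\p)$. The same $F$ twists $U_c(\g)$, and twisting preserves
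quasitriangularity. \qed

\sk
The projection method thus reaches every formal deformation, provided that one
projects from all deformations of the simple group. Bicovariant calculi are carried
along by twists \cite{MO}, so in the $B,C,D$ series it suffices to study them for the
standard deformation. We do not claim that they have the classical dimension there.

In $D=4$, the complexified Poincar\'e algebra with dilatations is the parabolic
subalgebra of $so(6)\cong sl(4)$ with $S=\{\alpha_1,\alpha_3\}$. By Theorem 3 its
non-triangular Lie bialgebra structures are given by five triples. The empty one has
three parameters besides $c$. The other four have one parameter each, and are
\[
\alpha_2\mapsto\alpha_1,\qquad\alpha_2\mapsto\alpha_3,\qquad
\alpha_1\mapsto\alpha_3,\qquad\alpha_3\mapsto\alpha_1 .
\]

\sk
Our classification is over the complex numbers, and its list covers the
non-triangular semiclassical limits. The triangular deformations of $IGL(n)$ are
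included in Theorems 1 and 2, but we have not listed them. For applications to
spacetime, the next step is to determine which of the families above admit a real
form of Lorentzian signature.

\end{document}
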